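\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=28mm,vmargin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}
\title{A short proof of the semiampleness of Hodge line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

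\begin{document}
\begin{abstract}
Let $L$ be the extended highest Hodge line of an integral polarizable
pure variation of Calabi--Yau type with unipotent local monodromy on a
proper log smooth algebraic space. Bakker, Filipazzi, Mauri and
Tsimerman showed that $L$ is semiample if it is numerically integrable
and has torsion combinatorial monodromy. We give a short proof. It
rests on a necessary and sufficient criterion for a nef line bundle on
a projective scheme to be semiample. In the proof of the criterion,
sections are glued and lifted only over a dense open subset of a
quotient, and a descent lemma for finite modifications then handles all
remaining points at once.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All spaces are defined over $\C$. Let $(X,D)$ be a proper log smooth
pair: $X$ is a smooth proper algebraic space and $D$ is a reduced simple
normal crossings divisor. Let $\mathbb V$ be an integral polarizable
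pure variation of Hodge structures on $X\setminus D$ with unipotent
local monodromy. It is of \emph{Calabi--Yau type} when the smallest
nonzero step of its Hodge filtration has rank one. The Schmid extension
$L$ of that step is a nef line bundle, and the problem is to generate a
power of $L$ by global sections. Two hypotheses are imposed, numerical
integrability and torsion combinatorial monodromy; they are recalled in
Definition~\ref{def:hyp}.

\begin{theorem}[Hodge semiampleness]\label{thm:main}
Let $(X,D)$, $\mathbb V$ and $L$ be as above, with $\mathbb V$ of
Calabi--Yau type. Assume that $L$ is numerically integrable and has
torsion combinatorial monodromy. Then $L$ is semiample. Two points lie
in the same fibre of its connected contraction exactly when a chain of
complete curves of $L$-degree zero joins them.
\end{theorem}

The theorem is due to Bakker--Filipazzi--Mauri--Tsimerman
\cite[Theorem 1.6]{BFMT}, who use o-minimal GAGA \cite{BBT} and build on
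work of Green--Griffiths--Robles \cite{GGR}. Hu--Liu--Shen
\cite[Theorems 1.1 and 3.11]{HLS}, influenced by \cite{LS}, found a
proof that avoids o-minimality. Both papers go on to construct
Baily--Borel compactifications and to prove b-semiampleness. This note
simplifies the proof of Theorem~\ref{thm:main} and leaves those
deductions as they are.

We reduce the theorem to a general criterion. Let $L$ be a nef line
bundle on a projective scheme $X$. A Zariski closed subset is
\emph{$L$-trivial} if all its curves have $L$-degree zero. An
\emph{$L$-class} is an equivalence class of points for the relation of
being joined by a chain of $L$-trivial curves. A connected $L$-trivial
set lies in a single $L$-class. A subset of a $d$-dimensional variety is
\emph{negligible} if its $2d$-dimensional measure is zero. A
\emph{frame} is a generating section of a line bundle.

\begin{theorem}[Semiampleness criterion]\label{thm:criterion}
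A nef line bundle $L$ on a projective scheme $X$ is semiample if and
only if the following conditions hold.
\begin{enumerate}
\item For some $b>0$, every $L$-trivial set has an open neighbourhood in
$X^{\an}$ on which $L^b$ has a frame.
\item If $Z\subset X$ is an integral closed subscheme and $L|_Z$ is not
big, then a general point of $Z$ lies on an $L$-trivial curve in $Z$.
\item If $Z\subset X$ is an integral closed subscheme and $L|_Z$ is big,
there is a negligible set $\Sigma\subset Z$ such that every $L$-class
meets $Z\setminus\Sigma$ in a finite set.
\end{enumerate}
\end{theorem}

The $L$-classes are not assumed to be closed. As in \cite{HLS}, the
proof is an induction that uses Kodaira vanishing on a resolution, so it
has to treat nonnormal and nonreduced schemes. In \cite{HLS} this is
done at every point: the gluing relation is proved finite everywhere,
quotients of nonreduced finite diagrams are constructed, and generating
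sections are found in the kernels of derivations. Our main
simplification is that general points suffice. We form a quotient $Q$
only of a normal space, and we lift sections of an ample line bundle on
$Q$ only over a dense open subset (Lemma~\ref{lem:lift}). The closure of
the graph of the lifted sections is finite over $X$. Finite generation
of a cohomology module then carries semiampleness back to $X$
(Lemma~\ref{lem:patch}).

The Hodge theory is also shorter. We describe one line $\lambda_x$ in
each limit mixed Hodge structure and follow it along $L$-trivial curves.
The frames in (1) are then obtained by analytic continuation. No
principalization of the $L$-trivial set is needed, and no comparison of
fundamental groups. Condition (3) comes down to Dirichlet's unit
theorem, and condition (2) follows directly from numerical integrability.

Several ideas come from earlier work. The induction based on
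neighbourhood frames, the use of very general orbits, and the Chern
class argument in Step~3 of Section~\ref{sec:criterion} are adapted from
\cite[Theorem 3.1, Lemmas 3.6 and A.1]{HLS}; the last is a form of
Bott's vanishing argument \cite{Bott}. Frames defined by flat vectors
occur in \cite{GGR}, \cite[Proposition 3.13]{BFMT} and
\cite[Proposition 3.10]{HLS}. Our structure $H_x$ is dual, up to a
twist, to the minimal quotient of \cite{BFMT}, and its behaviour along
curves and at general points parallels \cite[Lemmas 3.4 and 3.5]{HLS}.
The transversality argument in Lemma~\ref{lem:curve} follows
\cite[Lemma 2.13]{BFMT}. The count of polarizations is an easy case of
the method of Narasimhan--Nori \cite{NN}, which both earlier proofs use.
Quotients of normal varieties by finite relations are classical; see
\cite{Kollar}. Lemma~\ref{lem:patch} is in the spirit of the
Zariski--Fujita theorem \cite{Fujita}. No result of \cite{BFMT} or
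\cite{HLS} is assumed.

Section~\ref{sec:prelim} states the classical facts that we quote and
draws some first consequences. Section~\ref{sec:proof} proves the
criterion and verifies its conditions for Hodge lines.
Appendix~\ref{sec:appendix} contains the two lemmas on sections; it
depends on nothing else in the note.

\medskip
\noindent\textbf{AI disclosure.} This note was written by an AI system
and has not been refereed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Limit structures along the boundary}

Let $(X,D)$, $\mathbb V$ and $L$ be as in the introduction, with $X$
connected and $\mathbb V$ of Calabi--Yau type. Write
$\langle\ ,\ \rangle$ for a polarization. After a Tate twist,
$\mathbb V$ has weight $w\ge0$, its Hodge indices lie in $[0,w]$, and
$L=F^w$. Thus $F^1=L^\perp$ has corank one. The formation of $L$
commutes with pullback by morphisms of log smooth pairs, since the local
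monodromy is unipotent. Strata of $(X,D)$ are taken connected, and
$X\setminus D$ is one of them.

Let $\Delta$ be a polydisc centred at $x\in X$, in which $D$ is defined
by $\prod_{j\in J}z_j$. Let $V$ be the space of multivalued flat
sections on $\Delta\setminus D$, and let $N_j$ be the monodromy
logarithms. The Deligne extension is $V\otimes\cO_\Delta$, and the Hodge
filtration extends to a holomorphic flag $F(z)$ in it
\cite[Theorem 4.12]{Schmid}. For $I\subset J$, let $\Delta_I$ be the set
on which $\{j\in J:z_j=0\}=I$, and put
\[
 F_I(z)=\exp\Bigl(\sum_{j\in J\setminus I}
        \frac{\log z_j}{2\pi\sqrt{-1}}\,N_j\Bigr)F(z),
 \qquad z\in\Delta_I.
\]
We use the following standard facts.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item The monodromy weight filtration $W^I$ of $\sum_{i\in I}a_iN_i$,
centred at $w$, is the same for all $a_i>0$. If
$N=\sum_{j\in J\setminus I}a_jN_j$ with $a_j>0$, then $W^J$ is the
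monodromy filtration of $N$ relative to $W^I$ \cite[Theorem 3.3]{CK82}.
\item The triple $(V,W^I,F_I)$ is an admissible graded-polarizable
variation of mixed Hodge structures on $\Delta_I$, and the $N_i$ with
$i\in I$ are morphisms of type $(-1,-1)$. In particular,
$\dim(F^p(z)\cap W^I_l)$ is constant on the closure of $\Delta_I$
\cite[Theorem 6.16]{Schmid},
\cite[Theorem 2.9 and Proposition 2.10]{CK89}.
\end{enumerate}
We call $(V,W^J,F(0))$ the \emph{limit at $x$}. By (H1), for $r>l$ the
map $N:\Gr^{W^J}_r\to\Gr^{W^J}_{r-2}$ is injective on each graded piece
of $W^I_l$, hence on $W^I_l$. Therefore
\begin{equation}\label{eq:weights}
 W^I_l\cap\ker N\subset W^J_l.
\end{equation}

Let $\mathbb K$ be the direct image of $\mathbb V_\Q$ under
$X\setminus D\hookrightarrow X$. Its stalks along $\Delta_I$ are
$\bigcap_{i\in I}\ker N_i$. A change of coordinates multiplies $F_I$ by
the exponential of a combination of these $N_i$, which acts trivially on
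$\mathbb K$ and on $\Gr^{W^I}$. Hence every stratum $S$ carries integral
polarizable pure variations $\Gr^W_l$ and an integral graded-polarizable
mixed variation $\mathbb K|_S$. The latter is admissible, being locally
the kernel of a morphism of admissible variations \cite{Kashiwara}.
Sections of $\mathbb K_\C$ are holomorphic sections of the Deligne
extension, so there is a map of sheaves on $X^{\an}$
\begin{equation}\label{eq:pairing}
 \mathbb K_\C\longrightarrow L^{-1},\qquad
 v\longmapsto\langle\,\cdot\,,v\rangle.
\end{equation}

\begin{lemma}\label{lem:line}
In the limit at $x$, there is exactly one integer $k$ with
$F^k\cap W_k\ne0$. The space $\lambda_x=F^k\cap W_k$ is a line in
$\mathbb K_{\C,x}$ and maps isomorphically onto the highest Hodge piece
of $\Gr^W_k$. The map \eqref{eq:pairing} sends each nonzero vector of
$\overline{\lambda}_x$ to the germ of a frame at $x$.
\end{lemma}
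\begin{proof}
The summands $I^{p,q}$ of Deligne's bigrading vanish unless $p,q\ge0$.
Hence $F^p\cap W_p=I^{p,0}$ and $F^p\cap W_{p-1}=0$ for all $p$. By
Hodge symmetry, $\sum_p\dim I^{p,0}=\dim V/F^1=1$. This gives $k$ and
$\lambda_x$, and $N_j\lambda_x\subset F^{k-1}\cap W_{k-2}=0$. The image
of $\overline\lambda_x$ in $\Gr^W_k$ is nonzero of type $(0,k)$, so
$\overline\lambda_x$ is not contained in $F^1=L_x^\perp$.
\end{proof}

On a stratum $S$, the integer $k$ is constant and $\lambda$ is a
holomorphic line subbundle of $\mathbb K|_S\otimes\cO_S$. Put
$\mathbb G_S=\Gr^W_{2w-k}$. The operator $(\sum_{i\in I}N_i)^{w-k}$
identifies $\mathbb G_S$ rationally with a Tate twist of $\Gr^W_k$.
Thus $F^w\mathbb G_S\ne0$, and this piece is $L|_S$.

\begin{definition}\label{def:hyp}\leavevmode
\begin{enumerate}
\item A \emph{test} consists of a stratum $S$, a log smooth pair $(T,E)$
with $T$ a projective variety, and a morphism $g:T\to X$, generically
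finite onto its image, with $g(T\setminus E)\subset S$. Let $P_T$ be the
smallest rational subvariation of $g^*\mathbb G_S$ on $T\setminus E$
containing the highest line. The line $L$ is \emph{numerically
integrable} if, after $(X,D)$ is replaced by some log smooth
modification, $g^*L$ is big for every test for which $P_T$ has
generically immersive period map.
\item The line $L$ has \emph{torsion combinatorial monodromy} if its
pullback to a proper nodal curve is torsion whenever it is torsion on
every component of the normalization of that curve.
\end{enumerate}
\end{definition}

These are the conditions of \cite[Definition 2.6]{HLS}. There
$\mathbb G_S$ is replaced by a quotient with the same highest line,
which gives the same $P_T$ by semisimplicity.

\subsection{Curves of degree zero and period fibres}

Let $C$ be a smooth connected projective curve and let $C^\circ\subset C$
be a dense Zariski open subset. We quote three more facts.
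\begin{enumerate}[label=\textup{(H\arabic*)},start=3]
\item For a polarized pure variation of Calabi--Yau type on $C^\circ$
with unipotent local monodromy, the Schmid extension of the highest line
has degree $\ge0$. The degree is zero exactly when this line is
preserved by the connection \cite[Theorem 5.2]{Griffiths}, \cite{Peters}.
\item A complex local subsystem of rank one in an integral polarizable
pure variation on $C^\circ$ has finite monodromy
\cite[Corollaire 4.2.8(iii)(b)]{Deligne}, \cite[Theorem 7.22]{Schmid}.
\item The global flat sections of an admissible graded-polarizable mixed
variation on $C^\circ$ form a constant subvariation
\cite[Proposition 4.19]{SZ}.
\end{enumerate}

\begin{lemma}\label{lem:curve}
Let $c:C\to X$ be a morphism sending $C^\circ$ into a stratum $S$. Then
$\deg c^*L\ge0$, and the following are equivalent:
\begin{enumerate}
\item $\deg c^*L=0$;
\item the highest line of $c^*\mathbb G_S$, or equivalently of
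$c^*\Gr^W_k$, is flat on $C^\circ$;
\item $c^*\lambda$ is flat in $c^*(\mathbb K|_S)$ on $C^\circ$.
\end{enumerate}
When they hold, $c^*\lambda$ has finite monodromy on $C^\circ$.
\end{lemma}
\begin{proof}
By the last sentence of (H2), $c^*L$ is a subbundle of the Deligne
extension of $c^*\mathbb G_S$. It is therefore the Schmid extension of
the highest line of that variation. So (H3) gives the inequality and
the equivalence of (1) and (2). Clearly (3) implies (2).

Assume (2). Let $v$ be a local generator of $c^*\lambda$ and let $t$ be
a local coordinate. Then $\nabla_{\partial/\partial t}v=\alpha v+v'$
for a function $\alpha$ and a section $v'$ of $W_{k-1}$. Griffiths
transversality puts $v'$ in $F^{k-1}\cap W_{k-1}$, which is zero by
Lemma~\ref{lem:line}. This proves (3). The last assertion is (H4) for
$c^*\Gr^W_k$.
\end{proof}

For a polarized integral pure variation, a \emph{period fibre} is the
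set of points at which the polarized integral Hodge structure belongs to
a given isomorphism class.

\begin{lemma}\label{lem:fibres}
On a smooth quasi-projective variety, every period fibre is Zariski
closed, and the Hodge filtration is flat along each curve in it.
\end{lemma}
\begin{proof}
After a finite \'etale cover, the monodromy lies in a neat subgroup
$\Gamma$ of finite index in the integral isometry group. A period fibre
becomes a finite union of fibres of the period map to the quotient by
$\Gamma$. That map extends to a proper holomorphic map on a Zariski open
subset of a smooth projective compactification
\cite[Theorem 9.5 and Propositions 9.10--9.11]{Griffiths}. The fibres of
the extension are algebraic by Chow's theorem. Along a curve in a period
fibre, the filtration takes countably many values in a flat chart, so it
is constant there.
\end{proof}

\subsection{Descent of line bundles}

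\begin{lemma}\label{lem:norm}
Let $u:Z\to Q$ be a surjective morphism from a projective scheme to a
normal projective variety, and let $A$ be a line bundle on $Q$. If
$u^*A$ is semiample, then so is $A$.
\end{lemma}
\begin{proof}
We may take $Z$ integral, and then $u$ finite by Stein factorization.
Given $p\in Q$, choose a section of a generated power of $u^*A$ with no
zero on $u^{-1}(p)$. Its norm does not vanish at $p$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $L$ be a nef line bundle on a projective scheme $X$, with a frame
near every $L$-trivial set. Let $g:Z\to X$ and $f:Z\to Q$ be morphisms,
where $Z$ is reduced and projective, $Q$ is a normal projective variety,
and each component of $Z$ maps onto $Q$. Suppose that $g(f^{-1}(p))$ is
$L$-trivial for all $p\in Q$ and connected for general $p$. Then
$g^*L\simeq f^*A$ for a line bundle $A$ on $Q$. Moreover, $Q^{\an}$ has a
finite open cover $\{U_i\}$, with frames $\epsilon_i$ of $A$ on $U_i$
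and frames $e_i$ of $L$ near $g(f^{-1}U_i)$, such that
$g^*e_i=f^*\epsilon_i$.
\end{lemma}
\begin{proof}
Properness of $f$ and compactness of $Q$ give the $U_i$ and the $e_i$.
For $p\in U_i\cap U_j$ in a dense Zariski open subset of $Q$, the unit
$e_i/e_j$ has a constant value $u_{ij}(p)$ on the compact connected set
$g(f^{-1}(p))$. After shrinking that subset, $f$ has local holomorphic
sections over it, so $u_{ij}$ is holomorphic. By properness,
$u_{ij}^{\pm1}$ is locally bounded on $U_i\cap U_j$. Since $Q$ is normal,
$u_{ij}$ extends to a unit on $U_i\cap U_j$, and
$f^*u_{ij}=g^*(e_i/e_j)$ by density. The cocycle $(u_{ij})$ defines $A$,
the frames $\epsilon_i$ and the isomorphism. The line bundle and the
isomorphism are algebraic by GAGA.
\end{proof}

\section{Semiampleness of the Hodge line}\label{sec:proof}

The criterion comes first, and its proof uses no Hodge theory. We then
check its conditions (3), (1) and (2), in this order.

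\subsection{Proof of the criterion}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $L^b=q^*\cO(1)$ for a morphism $q$ to a projective space.
Then $q$ maps each $L$-trivial set to a finite set and each $L$-class to
a point. Also, $L|_Z$ is big exactly when $q|_Z$ is generically finite.
Conditions (1)--(3) follow.

Conversely, assume (1)--(3). We replace $L$ by positive powers freely,
and so take $b=1$. The conditions pass to closed subschemes. By
Noetherian induction we may assume that $X\ne\varnothing$ and that
\begin{equation}\label{eq:induction}
 L\text{ is semiample on every closed subscheme of }X
 \text{ other than }X.
\end{equation}
In particular, $L$ is semiample on any projective scheme that maps to
$X$ nonsurjectively. Let $\nu:X^\nu\to X$ be the normalization of
$X_{\red}$.

\smallskip
\emph{Step 1. The line $\nu^*L$ is semiample.}
If $X$ is not integral, apply \eqref{eq:induction} to its reduced
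components. Suppose that $X$ is integral.

Assume first that $L$ is big. On a projective resolution $\widetilde X$,
write $L^m\simeq H(E)$, with $E$ effective, $H$ very ample and
$H\otimes K_{\widetilde X}^{-1}$ ample. Then $L^m$ is generated away from
$E$, and $L|_E$ is semiample by \eqref{eq:induction}. For $n\ge m$,
Kodaira vanishing gives $H^1(\widetilde X,L^n(-E))=0$, so all sections
of $L^n|_E$ extend. Thus $L$ is semiample on $\widetilde X$, and hence on
$X^\nu$.

Assume now that $L$ is not big. The Hilbert scheme of $X^\nu$ has
countably many components. By (2), some irreducible family of integral
$L$-trivial curves therefore covers a dense subset of $X^\nu$. Let $Q$ be
the normalized closure of its parameter space, and let $f:Z\to Q$ be the
universal family. It is flat with integral total space, and $Z$ maps
onto $X^\nu$. All fibres are $L$-trivial, by flatness and nefness.
Lemma~\ref{lem:descent} gives $L|_Z\simeq f^*A$. The inverse image in $Z$
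of a hyperplane section of $X$ maps onto $Q$, and $L$ is semiample on it
by \eqref{eq:induction}. Lemma~\ref{lem:norm} shows first that $A$ is
semiample, and then that $\nu^*L$ is.

\smallskip
\emph{Step 2. A quotient at general points.}
Let $h:X^\nu\to Y$ be the connected contraction of $\nu^*L$. Thus $Y$ is
normal and projective, and we may assume $\nu^*L=h^*A_Y$ with $A_Y$ ample.
Put $d=\dim Y$, and let $Y_d$ be the union of the $d$-dimensional
components. A subset of $Y$ is called negligible if its $2d$-dimensional
measure is zero.

Let $R_1\subset Y\times Y$ be the image of $X^\nu\times_XX^\nu$. It is
closed, reflexive and symmetric. The set $R_1(y)$ is finite, since it is
the image under $h$ of the $L$-trivial set $\nu^{-1}\nu h^{-1}(y)$. Hence
the $n$-fold composite $R_n$ is closed and has finite projections to
$Y$. We call the classes of the equivalence relation $\bigcup_nR_n$
\emph{orbits}. The sets $\nu h^{-1}(y)$ are connected and $L$-trivial,
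and two of them meet exactly when the points are related by $R_1$. So
for each orbit $O$, the set $\nu h^{-1}(O)$ is connected and lies in one
$L$-class.

For each component of $Y_d$, choose a $d$-dimensional subvariety of
$X^\nu$ mapping onto it. The line $L$ is big on its image in $X$.
Applying (3) to these images, we obtain a negligible set
$\Sigma\supset Y\setminus Y_d$ such that every orbit has only finitely
many points outside $\Sigma$. The set $\bigcup_nR_n(\Sigma)$ is again
negligible, because the projections of $R_n$ are finite. Every point
outside it has a finite orbit contained in $Y_d$. Consequently, for
large $n$, the constructible set
\[
 \{y:R_n(y)=R_{n+1}(y)\subset Y_d\}
\]
contains a dense open subset $Y^\circ$ of $Y_d$. The orbit of
$y\in Y^\circ$ is $R_n(y)$. Shrink $Y^\circ$ so that the reduced scheme
$R_n$ is finite \'etale over it. After removing
$R_n(Y\setminus Y^\circ)$, which has dimension less than $d$, we may also
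assume that $Y^\circ$ is a union of orbits.

Sending a point to its orbit defines a morphism
$\rho:Y^\circ\to\coprod_e\Sym^eY$. Every point $(y,\zeta)$ in the closure
of its graph satisfies the closed conditions
\[
 y\in\Supp\zeta\subset R_n(y).
\]
Both projections of this closure are therefore finite. As $Y_d$ is
normal, $\rho$ extends to a finite morphism on $Y_d$. Its fibre through a
point of $Y^\circ$ is exactly the orbit of that point.

From now on, $Q$ denotes the normalization of one irreducible component
of $\rho(Y_d)$, and $Z$ denotes the union of the components of $X^\nu$
that map onto that component. Let $f:Z\to Q$ be the induced morphism.
Its fibres are finite unions of fibres of $h$. For $p$ in a dense open
subset $Q^\circ\subset Q$, the fibre $f^{-1}(p)$ is the inverse image of
one whole orbit. Hence
\begin{equation}\label{eq:saturated}
 f^{-1}(p)\text{ is a union of fibres of }\nu,\qquad
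 \nu(f^{-1}(p))\text{ is connected}\qquad(p\in Q^\circ).
\end{equation}
For an open subset $B\subset Q^\circ$ in either topology, it follows
that $X_B=\nu(f^{-1}B)$ is open in $X$ and has inverse image $f^{-1}B$.
We give $X_B$ the structure sheaf of $X$, nilpotents included.

Lemma~\ref{lem:descent} gives $\nu^*L|_Z\simeq f^*A$. On $h(Z)$, which is
finite over $Q$, the line $A$ pulls back to $A_Y$. So $A$ is ample, and
we may assume that it is very ample. A basis of $H^0(Q,A)$ embeds $Q$ in
$\mathbb P^r$ and pulls back to sections $a_0,\dots,a_r$ generating
$\nu^*L|_Z$.

\smallskip
\emph{Step 3. Lifting the sections over an open set.}
Take $U_i,\epsilon_i,e_i$ as in Lemma~\ref{lem:descent}. On a resolution
of $Q$, choose a partition of unity $(\chi_i)$ subordinate to the inverse
images of the $U_i$. Let $\nabla_i$ be the connection on $A|_{U_i}$ that
kills $\epsilon_i$. Over $U_l$, the connection $\sum\chi_i\nabla_i$ has
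curvature
\[
 \Theta=\sum_i\mathrm d\chi_i\wedge
        \mathrm d\log(\epsilon_l/\epsilon_i).
\]
Since $A^d>0$, the form $\Theta^d$ is not identically zero. Hence, for
some $l$, there are $d$ functions $\epsilon_l/\epsilon_i$ that form
coordinates on a nonempty smooth analytic open set $U\subset Q^\circ$.
The corresponding functions $e_l/e_i$ define a holomorphic map
$\phi:X_U\to U$ with $\phi\nu=f$. If $a_j=f^*(u_j\epsilon_l)$ over $U$,
then $a_j$ is the pullback of the section $(u_j\circ\phi)e_l$ on $X_U$.

By Lemma~\ref{lem:lift}, there is a dense Zariski open subset
$B\subset Q^\circ$ over which each $a_j$ is the pullback of a regular
section $\tilde a_j\in H^0(X_B,L)$. We may take $B=Q\cap\{\theta\ne0\}$
for a form $\theta$ of degree $m>0$ on $\mathbb P^r$.

\smallskip
\emph{Step 4. The closure of the graph.}
Let $X^+$ be the scheme-theoretic closure of the graph of
$(\tilde a_0,\dots,\tilde a_r)$ in the total space of $L^{\oplus(r+1)}$.
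The projection $\pi:X^+\to X$ is affine, and it is an isomorphism over
$X_B$. Since $f^{-1}B$ is dense in $Z$, the morphism $(\nu,a_0,\dots,a_r)$
maps $Z$ onto $X^+$. Thus $X^+$ is proper, and $\pi$ is finite.

The tautological sections $a_j^+$ of $\pi^*L$ pull back to the $a_j$, so
they generate $\pi^*L$. For the same reason, the section
$s=\theta(a_0^+,\dots,a_r^+)$ of $\pi^*L^m$ is nonzero exactly on
$\pi^{-1}X_B$. This open set is schematically dense in $X^+$, so $s$ is
not a zero divisor. By \eqref{eq:induction}, $L$ is semiample on every
closed subscheme supported in $X\setminus X_B$. Lemma~\ref{lem:patch},
applied to $L^m$, shows that $L$ is semiample.
\end{proof}

\subsection{Minimal substructures and generic finiteness}

We return to the Hodge line $L$ on $(X,D)$. For $x\in X$, let $H_x$ be
the smallest rational mixed Hodge substructure of $\mathbb K_x$ whose
complexification contains $\lambda_x$. Its lattice is $H_x\cap V_\Z$.

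\begin{lemma}\label{lem:constant}
Let $c:C\to X$ be a morphism from a smooth connected projective curve
with $\deg c^*L=0$. Then the spaces $H_{c(t)}$ form a local subsystem of
$c^{-1}\mathbb K$ on all of $C$. Its parallel transport consists of
isomorphisms of integral mixed Hodge structures. In particular it
preserves the lines $\lambda_{c(t)}$, on which the monodromy is finite.
\end{lemma}
\begin{proof}
Let $S$ be the stratum for which $C^\circ=c^{-1}(S)$ is dense in $C$. The
assertions may be checked after a finite cover of $C$. By
Lemma~\ref{lem:curve}, we may thus assume that $c^*\lambda$ is spanned by
a global flat section on $C^\circ$. It then lies in the constant
subvariation given by (H5). So the $H_{c(t)}$, for $t\in C^\circ$, form a
constant variation $H$.

Consider a point of $C\setminus C^\circ$, with local coordinate $t$ and
image $x$. In a polydisc at $x$, the punctured curve lies in some
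$\Delta_I$. After rescaling the coordinates, it is given by
\[
 z_j=t^{a_j}u_j(t),\qquad a_j>0,\quad u_j(0)=1
 \qquad(j\in J\setminus I).
\]
Take $\log z_j=a_j\log t+\log u_j$ with $\log u_j(0)=0$, and put
$N=\sum a_jN_j$. This identifies $H$ with a subspace of $V_\Q$. It is
killed by $N$, because $H$ has no monodromy. The inclusion
$F^pH\subset F_I^p(c(t))$ therefore gives
\[
 F^pH\subset\exp\Bigl(\sum_{j\in J\setminus I}
   \frac{\log u_j(t)}{2\pi\sqrt{-1}}\,N_j\Bigr)F^p(c(t)).
\]
Letting $t\to0$, we obtain $F^pH\subset F^p(0)$. By \eqref{eq:weights},
we also have $W_lH\subset W^J_l$. So the inclusion of $H$ in the limit at
$x$ is a morphism of mixed Hodge structures, and by strictness $H$ is a
substructure. Its line $F^k\cap W_k$ must be $\lambda_x$, by the
uniqueness in Lemma~\ref{lem:line}. No proper substructure of $H$ or of
$H_x$ contains this line, whence $H=H\cap H_x=H_x$. The lattice is
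$H\cap V_\Z$ both at $x$ and at the nearby points of the curve.
\end{proof}

\begin{lemma}\label{lem:polarizations}
Let $P$ be an integral pure Hodge structure such that $P_\Q$ is simple
and its highest Hodge piece is a line. Up to automorphisms of $P$, there
are finitely many integral polarizations of given discriminant.
\end{lemma}
\begin{proof}
The division algebra $\End(P_\Q)$ acts faithfully on the highest line, so
it is a number field. A polarization $\psi$ of the given discriminant
maps $P_\Z$ onto a sublattice of fixed index in $P_\Z^\vee$, and there
are finitely many such sublattices. Any polarization with the same image
as $\psi$ has the form $\psi(u\,\cdot,\cdot)$, where $u$ lies in the
group $G$ of $\psi$-self-adjoint automorphisms of $P$. Each $v\in G$ is
an isometry from $\psi(uv^2\,\cdot,\cdot)$ to $\psi(u\,\cdot,\cdot)$. By
Dirichlet's unit theorem, $G$ is a finitely generated abelian group, so
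$G/G^2$ is finite.
\end{proof}

\begin{proposition}\label{prop:finite}
If $X$ is projective, then $L$ satisfies condition \textup{(3)} of
Theorem~\ref{thm:criterion}.
\end{proposition}
\begin{proof}
Suppose that $L|_Z$ is big. Write a power of it as an ample line twisted
by an effective divisor. That divisor contains every $L$-trivial curve
in $Z$. Choose a smooth dense open subset $Z^\circ\subset Z$ that avoids
the divisor and lies in one stratum.

Trivialize $\mathbb K$ on the universal cover of $Z^\circ$, and let $H'$
be a rational subspace of its fibre. The locus where $H'$ is a mixed
Hodge substructure containing $\lambda$ is closed and real analytic.
Indeed, $H'$ is a substructure exactly when $H'_\C$ is stable under the
projectors of Deligne's bigrading, and these vary real analytically.
Let $\Sigma\subset Z$ consist of $Z\setminus Z^\circ$ and the images of
those loci that are proper subsets. There are countably many $H'$, so
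$\Sigma$ is negligible. The intersection of the $H'$ whose locus is the
whole cover is monodromy invariant. It defines an integral subvariation
$\mathbb H$ on $Z^\circ$ with $\mathbb H_z=H_z$ for all $z\notin\Sigma$.

Fix an integral polarization of the pure variation $P=\Gr^W_k\mathbb H$,
which is rationally a subvariation of $\Gr^W_k$. For $z\notin\Sigma$,
minimality gives $H_z=W_kH_z$ and shows that no proper rational
substructure of $P_z$ contains the highest line. Being semisimple,
$P_{z,\Q}$ is simple. As $z$ ranges over the points of $Z\setminus\Sigma$
in one $L$-class, the integral Hodge structures $P_z$ are all isomorphic
by Lemma~\ref{lem:constant}. Their polarizations have the same
discriminant. By Lemma~\ref{lem:polarizations}, these points lie in
finitely many period fibres of $P$.

Each period fibre is Zariski closed in $Z^\circ$. By
Lemmas~\ref{lem:fibres} and~\ref{lem:curve}, a curve in it would have
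$L$-trivial closure, contrary to the choice of $Z^\circ$. Hence the
period fibres are finite.
\end{proof}

\subsection{Frames near \texorpdfstring{$L$}{L}-trivial sets}

\begin{proposition}\label{prop:frames}
If $X$ is projective and $L$ has torsion combinatorial monodromy, then
$L$ satisfies condition \textup{(1)} of Theorem~\ref{thm:criterion}.
\end{proposition}
\begin{proof}
An \emph{$L$-trivial path} is a finite concatenation of paths
$c_i\circ\gamma_i$, where $c_i:C_i\to X$ is as in
Lemma~\ref{lem:constant} and $\gamma_i$ is a path in $C_i$. By that
lemma, the vectors of $H_x$ continue in $\mathbb K$ along any $L$-trivial
path from $x$ to $y$. The resulting isomorphism $H_x\to H_y$ is rational
and carries $\overline\lambda_x$ to $\overline\lambda_y$.

\smallskip
\emph{Step 1. Closed paths.}
An $L$-trivial loop at $x$ acts on $\overline\lambda_x$ by a scalar
$\zeta$. After subdividing and discarding constant pieces, we may assume
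that each $\gamma_i$ has distinct endpoints. Take disjoint copies of the
$C_i$ and glue, cyclically, the end of $\gamma_i$ to the start of
$\gamma_{i+1}$. We get a proper nodal curve $c:C\to X$ to which the loop
lifts. The lines $\overline\lambda_{c(t)}$ form a local system $\Lambda$
on $C$, and Lemma~\ref{lem:line} gives
$\Lambda\otimes\cO_C\simeq c^*L^{-1}$.

The monodromy of $\Lambda$ is finite on each $C_i$. By hypothesis, $c^*L$
is therefore torsion. Choose $n>0$ so that $c^*L^{-n}$ is trivial and
$\Lambda^{\otimes n}$ is constant on every $C_i$. A frame of $c^*L^{-n}$
is then flat on each $C_i$, since $C_i$ is compact. Hence $\zeta^n=1$.
As an eigenvalue of an automorphism of $H_x$, the number $\zeta$ has
degree at most $\operatorname{rank}\mathbb V$ over $\Q$. There are only
finitely many such roots of unity. So one integer $b>0$ satisfies
$\zeta^b=1$ for all $L$-trivial loops in $X$.

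In each $L$-class choose a point $x_0$ and a nonzero
$v\in\overline\lambda_{x_0}$. Continue the germ
$\langle\,\cdot\,,v\rangle^b$ along $L$-trivial paths. By what we have
just proved, the result depends only on the endpoint. We obtain, for every
$x\in X$, a germ $e_x$ of a frame of $L^{-b}$ at $x$. Analytic
continuation along any $L$-trivial path from $x$ to $y$ takes $e_x$ to
$e_y$.

\smallskip
\emph{Step 2. Gluing the germs.}
Let $F$ be $L$-trivial, let $x\in F$, and represent $e_x$ by a frame $e$
on a neighbourhood $\Delta$ of $x$. We claim that $e$ has germ $e_y$ at
every $y\in F$ close to $x$.

Let $g:F'\to F$ be the disjoint union of projective resolutions of the
components of $F$. At each $x'\in g^{-1}(x)$, choose local coordinates
that are regular functions, and a coordinate ball contained in
$g^{-1}\Delta$. Each radius of the ball lies on a smooth algebraic curve,
namely the inverse image of a line. Its image is thus an $L$-trivial path
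in $\Delta$ starting at $x$. So $e$ has germ $e_y$ at every point $y$ in
the image of the ball. Since $g$ is proper, these images cover a
neighbourhood of $x$ in $F$, which proves the claim.

The germs $(e_x)_{x\in F}$ therefore form a section of the topological
restriction of the sheaf $L^{-b}$ to $F$. As $F$ is compact, this section
extends to an open neighbourhood of $F$
\cite[II, Th\'eor\`eme 3.3.1]{Godement}. It is a frame on a smaller one.
\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $X$ is connected. A proper birational morphism to the
smooth space $X$ does not change the sections of powers of $L$, and
torsion combinatorial monodromy is preserved by pullback. So we may
replace $(X,D)$ by the modification in Definition~\ref{def:hyp}(1). By
Chow's lemma and resolution, there is a birational morphism
$\mu:\widetilde X\to X$ with $\widetilde X$ smooth projective and
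$(\mu^{-1}D)_{\red}$ a simple normal crossings divisor. It suffices to
show that the Hodge line $\widetilde L=\mu^*L$ is semiample. It is nef by
Lemma~\ref{lem:curve}. It satisfies conditions (1) and (3) of
Theorem~\ref{thm:criterion} by Propositions~\ref{prop:frames}
and~\ref{prop:finite}.

To check (2), let $Z\subset\widetilde X$ be integral with
$\widetilde L|_Z$ not big. If $\mu|_Z$ is not generically finite, take
curves in its fibres. Otherwise a suitable log resolution $(T,E)$ of $Z$
gives a test $g:T\to X$, with $T\setminus E$ isomorphic to an open subset
of $Z$. Since $g^*L$ is not big, the period map of $P_T$ has rank less
than $\dim T$ everywhere. Its fibres thus have positive dimension at
every point. By Lemma~\ref{lem:fibres}, each point of $T\setminus E$ lies
on an algebraic curve along which the highest line of
$P_T\subset g^*\mathbb G_S$ is flat. The closure of that curve has degree
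zero by Lemma~\ref{lem:curve}. This proves (2), and so $L$ is semiample.

Let $q:X\to Y$ be the connected contraction. Then $Y$ is normal and
projective, and a power of $L$ is the pullback of an ample line on $Y$.
Hence $q$ contracts exactly the curves of degree zero. Every fibre of
$q$ is the image of a connected projective fibre of $q\mu$, so any two of
its points are joined by a chain of such curves.
\end{proof}

\appendix
\section{Lifting and descent of sections}\label{sec:appendix}

Throughout this appendix, $L$ is a line bundle on a projective scheme $X$.

\subsection{Lifting at general points}

Let $\nu:X^\nu\to X$ be the normalization of $X_{\red}$, and let $Z$ be a
union of components of $X^\nu$. Let $a_0,\dots,a_r$ generate
$\nu^*L|_Z$, and suppose that the morphism $f:Z\to\mathbb P^r$ they
define has irreducible image $Q$. Suppose that, over a dense open subset
$Q^\circ\subset Q$, each fibre of $f$ is a union of fibres of $\nu$. For
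open $B\subset Q^\circ$, write $X_B$ for the open subspace
$\nu(f^{-1}B)$ of $X$ or $X^{\an}$.

\begin{lemma}\label{lem:lift}
Assume that, for some nonempty analytic open set $U\subset Q^\circ$, each
$a_i$ is the pullback of a holomorphic section of $L$ on $X_U$. Then, for
some dense Zariski open set $B\subset Q^\circ$, each $a_i$ is the
pullback of a regular section of $L$ on $X_B$.
\end{lemma}
\begin{proof}
We start with $B=Q^\circ$ and shrink it finitely many times. Since $Q$ is
irreducible, $B$ always meets $U$. We use two comparison facts
\cite[Expos\'e XII, 1.3.1 and 4.2]{SGA}: analytification is faithfully
exact on the stalks of coherent sheaves, and it commutes with higher
direct images under proper morphisms. Let $\mathcal N$ be the nilradical,
and let $X_n\subset X_B$ be defined by $\mathcal N^n$. We lift the $a_i$
to $X_n$ by induction on $n$.

The class of $a_i$ in $(\nu_*\cO_{X^\nu}/\cO_{X_1})\otimes L$ vanishes
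over $U\cap B$. The image of its support in $B$ is therefore a proper
closed subset. After removing these subsets, we may regard the $a_i$ as
sections on $X_1$.

Suppose that they lift to $X_n$. Shrink $B$ to $Q\cap\Omega$, where
$\Omega\subset\mathbb P^r$ is an affine open set. The lifts define a
morphism $f_n:X_n\to\Omega$. It is proper, because $f^{-1}B$ is proper
over $\Omega$ and maps onto $X_n$. Consider the exact sequence
\[
 0\longrightarrow\mathcal G\longrightarrow L|_{X_{n+1}}
  \longrightarrow L|_{X_1}\longrightarrow0,
 \qquad\mathcal G=(\mathcal N/\mathcal N^{n+1})\otimes L.
\]
The sheaf $\mathcal G$ is killed by $\mathcal N^n$, so it is coherent on
$X_n$. The obstruction to lifting $a_i$ from $X_1$ directly to $X_{n+1}$
thus lies in
\[
 H^1(X_n,\mathcal G)=H^0(\Omega,R^1f_{n*}\mathcal G).
\]
A holomorphic lift exists on $X_U$, so the germ of the obstruction
vanishes at each point of $U\cap B$. Its support is a proper closed
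subset of $B$. We shrink $\Omega$ to an affine open set that meets $Q$
and avoids these supports. All the $a_i$ then lift to $X_{n+1}$. Since
$X_n=X_B$ for large $n$, the lemma follows.
\end{proof}

\subsection{Descent along a finite modification}

\begin{lemma}\label{lem:patch}
Let $\pi:X^+\to X$ be a finite morphism that is an isomorphism over an
open set $X^\circ\subset X$. Assume that
\begin{enumerate}
\item $\pi^*L$ is globally generated;
\item $\pi^{-1}X^\circ=X^+\setminus G$, where $G$ is an effective Cartier
divisor defined by a section $s$ of $\pi^*L$;
\item $L$ is semiample on every closed subscheme supported in
$X\setminus X^\circ$.
\end{enumerate}
Then $L$ is semiample.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the ideal of $X\setminus X^\circ$. Over $X^\circ$ we
have $\pi_*\cO_{X^+}=\cO_X=\mathcal I$. For some $n$, this identification
extends to a homomorphism $\mathcal I^n\pi_*\cO_{X^+}\to\mathcal I$
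\cite[Tag 01YB]{Stacks}. Choose $c>0$ with
$\cO_{X^+}(-cG)\subset\mathcal I^n\cO_{X^+}$. For $j\ge c$, we obtain
compatible homomorphisms
\[
 \mathcal J_j:=\pi_*\cO_{X^+}(-jG)\longrightarrow\mathcal I\subset\cO_X.
\]
They are isomorphisms over $X^\circ$. They are injective, because a
function on $X^+$ that vanishes off $G$ is zero. So $\mathcal J_j$ is the
ideal of a closed subscheme $T_j$ with support $X\setminus X^\circ$, and
\[
 H^i(X,\mathcal J_j\otimes L^m)=H^i(X^+,\pi^*L^{m-j}).
\]
Under these identifications, the inclusion
$\mathcal J_{j+1}\subset\mathcal J_j$ induces multiplication by $s$. For
$i=0$ and $m=j=c$, the function $1$ gives a section of $L^c$ with no zero
on $X^\circ$. It remains to generate a power of $L$ along $T_c$.

Let $\varphi:X^+\to\mathbb P^N$ be defined by all sections of $\pi^*L$,
and put
\[
 M=\bigoplus_{m\ge0}H^1(X^+,\pi^*L^m).
\]
For large $m$, we have $M_m=H^0(\mathbb P^N,(R^1\varphi_*\cO_{X^+})(m))$.
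Hence $M$ is a finitely generated module over the polynomial ring
$\Sym H^0(X^+,\pi^*L)$. Consequently a single power $s^t$ kills every
element of $M$ that is killed by some power of $s$.

By (3), there is $m\ge c+t$ such that $L^m|_{T_{c+t}}$ is globally
generated. Let $\sigma$ be one of its sections, and let
\[
 \partial\sigma\in H^1(X,\mathcal J_{c+t}\otimes L^m)=M_{m-c-t}
\]
be the obstruction to extending it to $X$. This class restricts to zero
on $X^\circ\simeq X^+\setminus G$, which is disjoint from $T_{c+t}$. For
a coherent sheaf $\mathcal F$ on $X^+$, we have
$H^1(X^+\setminus G,\mathcal F)=\varinjlim_jH^1(X^+,\mathcal F(jG))$. So a
power of $s$ kills $\partial\sigma$, and hence $s^t\partial\sigma=0$. But
$s^t\partial\sigma\in H^1(X,\mathcal J_c\otimes L^m)$ is the obstruction
to extending $\sigma|_{T_c}$. Thus every such restriction extends to
$X$, and the extensions generate $L^m$ along $T_c$.
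\end{proof}

\begin{thebibliography}{BFMT}

\bibitem[BBT]{BBT} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman,
\emph{o-minimal GAGA and a conjecture of Griffiths},
Invent. Math. \textbf{232} (2023), 163--228.

\bibitem[BFMT]{BFMT} B.~Bakker, S.~Filipazzi, M.~Mauri and J.~Tsimerman,
\emph{Baily--Borel compactifications of period images and the
b-semiampleness conjecture}, arXiv:2508.19215.

\bibitem[Bo]{Bott} R.~Bott, \emph{On a topological obstruction to
integrability}, Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc.,
1970, 127--131.

\bibitem[CK1]{CK82} E.~Cattani and A.~Kaplan, \emph{Polarized mixed Hodge
structures and the local monodromy of a variation of Hodge structure},
Invent. Math. \textbf{67} (1982), 101--115.

\bibitem[CK2]{CK89} E.~Cattani and A.~Kaplan, \emph{Degenerating
variations of Hodge structure}, Ast\'erisque \textbf{179--180} (1989),
67--96.

\bibitem[De]{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge, II},
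Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Fu]{Fujita} T.~Fujita, \emph{Semipositive line bundles},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1983), 353--378.

\bibitem[Go]{Godement} R.~Godement, \emph{Topologie alg\'ebrique et
th\'eorie des faisceaux}, Hermann, Paris, 1958.

\bibitem[GGR]{GGR} M.~Green, P.~Griffiths and C.~Robles, \emph{Analog of
Satake--Baily--Borel for period maps}, arXiv:2010.06720.

\bibitem[Gr]{Griffiths} P.~Griffiths, \emph{Periods of integrals on
algebraic manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970),
125--180.

\bibitem[HLS]{HLS} Z.~Hu, K.~Liu and Y.~Shen, \emph{Semiampleness of
Hodge line bundles and b-semiampleness of the moduli part},
arXiv:2611.12744.

\bibitem[Ka]{Kashiwara} M.~Kashiwara, \emph{A study of variation of mixed
Hodge structure}, Publ. Res. Inst. Math. Sci. \textbf{22} (1986),
991--1024.

\bibitem[Ko]{Kollar} J.~Koll\'ar, \emph{Quotients by finite equivalence
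relations}, in Current developments in algebraic geometry, MSRI Publ.
\textbf{59}, Cambridge Univ. Press, 2012, 227--256.

\bibitem[LS]{LS} K.~Liu and Y.~Shen, \emph{Algebraicity, Hodge gradings,
and the geometry of period images}, arXiv:2611.04471.

\bibitem[NN]{NN} M.~S.~Narasimhan and M.~V.~Nori, \emph{Polarisations on
an abelian variety}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90}
(1981), 125--128.

\bibitem[Pe]{Peters} C.~Peters, \emph{A criterion for flatness of Hodge
bundles over curves and geometric applications}, Math. Ann. \textbf{268}
(1984), 1--19.

\bibitem[Sc]{Schmid} W.~Schmid, \emph{Variation of Hodge structure: the
singularities of the period mapping}, Invent. Math. \textbf{22} (1973),
211--319.

\bibitem[SGA1]{SGA} A.~Grothendieck and M.~Raynaud, \emph{Rev\^etements
\'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224},
Springer, 1971.

\bibitem[St]{Stacks} The Stacks Project Authors, \emph{The Stacks
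Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[SZ]{SZ} J.~Steenbrink and S.~Zucker, \emph{Variation of mixed
Hodge structure, I}, Invent. Math. \textbf{80} (1985), 489--542.

\end{thebibliography}
\end{document}
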